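# From individual-based models with clonal interference to the power law of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an asexual population of size $N$ in which beneficial mutations with effects of order $s$ arrive at a rate of order $1/\ln(Ns)$ per generation, so that selective sweeps overlap. The limits $N\to\infty$ and $s\to0$ are taken together. Whenever $Ns\to\infty$, we prove that the logarithmic clone sizes converge to the Poissonian interacting trajectories of Hermann et al., for a class of models that includes the Moran, Wright–Fisher and paintbox Cannings models. This gives the extension to moderate selection conjectured by Boenkost, Hermann, Tóbiás and Wakolbinger. We then follow the population through a diverging number of sweeps and prove that its fitness converges to the solution of an ODE. For the individual-based model of Lenski's experiment this is a power law, which had been proved only in the absence of clonal interference. The proofs build on the stochastic Euler scheme of Baar, Bovier and Champagnat.

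## 1. Introduction

This paper is concerned with adaptation in a large asexual population in which several beneficial mutations spread at the same time. Without recombination they compete, and some are lost although they have escaped genetic drift. This phenomenon is called clonal interference [8].

It plays a prominent role in Lenski's long-term evolution experiment. Wiser, Ribeck and Lenski [14] found that fitness in this experiment grows like a power of time, and explained this heuristically by clonal interference and diminishing returns epistasis. González Casanova, Kurt, Wakolbinger and Yuan [9] built an individual-based model of the experiment and proved a power law under assumptions that exclude interference. Baake et al. [1] added interference and random effects to this model. They treated it by heuristics and simulation, and left the law of large numbers unproved.

A rigorous description of interference was obtained by Hermann et al. [10]. In a Moran model with selective advantages of order one, the logarithmic clone sizes converge to a system of piecewise linear paths, the *Poissonian interacting trajectories* (PIT). Deterministic limits of this kind go back to [6]. The authors of [10] expect the PIT to arise from Cannings models as well. For vanishing selective advantages, Udomchatpitak and Schweinsberg [13] treated mutation rates below the onset of interference. Boenkost et al. [5] found the logarithmic shape of a single sweep in the Moran model, and conjectured that the PIT limit extends to this setting.

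Our purpose is to prove this extension for a general class of models, and to derive the law of large numbers with interference. Three difficulties arise. The number of mutations during one sweep diverges, and almost all of them fail. Every macroscopic change takes a diverging number of generations. Finally, a macroscopic change of fitness takes a diverging number of sweeps, so it cannot be read off from a limit theorem on bounded time intervals.

Baar, Bovier and Champagnat [2] met these difficulties when deriving the canonical equation of adaptive dynamics. Their idea was a stochastic Euler scheme: freeze the coefficients over short steps, control each step by moderate deviations, and add up the errors. In [2] the invasions are separated, and the argument restarts from a monomorphic population after each of them. Here invasions overlap. We apply the scheme to all clones at once, and we replace the restart by an analysis of the population at a uniformly chosen time.

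Sections 2 and 3 contain the model and the earlier results. In Section 4 we state our theorems and outline the proof, which occupies Sections 5–8. The appendix verifies the assumptions for the examples.

## 2. The individual-based model

The population has $N$ individuals. Type $i\in\mathbb N_0$ has fitness $m_i\ge0$ and is carried by $n_i(t)$ individuals. Initially all individuals have type $0$, and $m_0=0$. The parameters are:

1. the *strength of selection* $s=s_N$;
2. the *mutation rate* $\mu=\mu_N$, per generation and for the whole population;
3. the *law of mutational effects* $\gamma$, a probability measure on $(0,\infty)$;
4. the *epistasis function* $\psi:[0,\infty)^2\to(0,\infty)$. We write $\psi(y)=\psi(y,0)$.

We set
$$\kappa=Ns,\qquad L=\ln\kappa,\qquad x_i=n_i/N,\qquad Z_i=sn_i,\qquad \bar m=\sum_i x_im_i .$$

**Assumption 1.** We have $s\to0$, $\kappa\to\infty$, $\mu L\to\lambda\in(0,\infty)$ and $\int a\,\gamma(da)<\infty$. The function $\psi$ is bounded and Lipschitz, and $\psi(0)=1$.

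*One unit of time is $1/s$ generations.* The population is a Markov chain with time step $h\le s$, so that $h=s$ corresponds to discrete generations. Each step begins with reproduction, in which extinct types stay extinct. Then, with probability $\mu h/s$, a uniformly chosen individual founds a new type $i$. If its former type is $p(i)$, then
$$m_i=m_{p(i)}+a_i,\qquad a_i=A_i\,\psi(sm_{p(i)},sA_i),$$
where the *marks* $A_i$ are independent with law $\gamma$. The time at the end of this step is denoted by $T_i$.

The *width* of a configuration is the largest fitness difference between two individuals. Let $\Delta n_i$ be the change caused by one reproduction. For $f=(f_i)$ put
$$\xi_f=\sum_i f_i(\Delta n_i-\mathbb E\Delta n_i),\qquad V_f=\frac hs\sum_i n_if_i^2 .$$

**Assumption 2.** There are $\rho,c_0,C_0>0$ such that, for every sequence $\varepsilon\to0$, the following holds uniformly over configurations of width at most $\varepsilon/s$.

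- (i) $\mathbb E\Delta n_i=hn_ig_i^0$, where $g_i^0-g_j^0=(1+o(1))(m_i-m_j)$.
- (ii) $\ln\mathbb E e^{\xi_f}\le C_0V_f$ if $\|f\|_\infty\le c_0$ and $N$ is large.
- (iii) $\mathbb E\xi_f^2=(\rho^2+o(1))V_f$ if the types with $f_i\neq0$ have total frequency at most $\varepsilon$.

The appendix shows that the following models are covered.

**Moran model** [5, 10]. Type $i$ replaces type $j$ at rate $n_in_j(1+s(m_i-m_j)^+)/N$ per generation, and mutations arrive at rate $\mu$. Here $\rho^2=2$.

**Cannings models** (cf. [4]). In each generation, an individual of fitness $m$ gets the weight $Ye^{sm}$. The variables $Y$ are i.i.d. and positive, with mean one and an exponential moment. The $N$ children choose their parents independently, in proportion to the weights. Here $\rho^2=\mathbb EY^2$. The case $Y=1$ is the Wright–Fisher model.

**Lenski model** [1, 9]. A generation is a day. The $N$ individuals found independent Yule processes with rates $r_1,\dots,r_N$, initially all equal to one. These run for the time $\varsigma$ defined by $\sum_ke^{r_k\varsigma}=\beta N$, where $\beta>1$ is fixed. Then $N$ cells are sampled without replacement. A mutation changes $r$ into $r+\varphi Ar^{-q}$, where $q\ge0$ and $\varphi=\varphi_N$. The *relative fitness* of the population is $(\ln\beta)/\varsigma$. Here $s=\varphi\ln\beta$, $m=\varphi^{-1}\ln r$, $\rho^2=2(1-1/\beta)$, and
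$$\psi(y)=e^{-(1+q)y/\ln\beta},\qquad \psi(y,w)=\frac{\ln\beta}{w}\ln\Big(1+\frac{w\,\psi(y)}{\ln\beta}\Big).$$

## 3. Some notation and previous results

Put $\Lambda=2\lambda/\rho^2$ and $\nu(da)=\Lambda a\,\gamma(da)$. Let $(t_k,\alpha_k)_{k\ge1}$, with $t_1<t_2<\cdots$, be a Poisson process with intensity $dt\,\nu(da)$.

**Definition 3.1 (PIT).** Set $t_0=\mathsf m_0=0$ and $\ell_0\equiv0$. Define recursively $G_{k-1}=\max_{j<k}\ell_j$ and
$$\mathsf m_k=G_{k-1}'(t_k)+\alpha_k,\qquad \ell_k(t)=G_{k-1}(t_k)-1+\mathsf m_k(t-t_k).$$
Let $G=G_k$ on $[t_k,t_{k+1}]$. The right derivative $F$ of $G$ is the *resident fitness*. The trajectories are
$$H_k=(1+\ell_k-G)^+\,\mathbf 1_{[t_k,\infty)} .$$
The *parent* of $k$ is the a.s. unique $j$ with $H_j(t_k)=1$. The first zero of $H_k$ after $t_k$ is denoted by $t_k^\dagger$.

Thus $H_k$ starts with slope $\alpha_k$. When a trajectory reaches height one, its slope is subtracted from the slopes of all living trajectories. This is the PIT of [10], whose parameters $(\lambda',\gamma')$ are given by $\lambda'\gamma'(da)=\Lambda(1+a)\gamma(da)$.

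**Theorem 3.2** ([10]). *Almost surely, $F(t)/t$ converges as $t\to\infty$ to a constant $v=v(\Lambda,\gamma)\in(0,\infty]$. It is finite if and only if $\int a^2\gamma(da)<\infty$.*

If $\gamma=\delta_1$, the resident fitness rises by one after an exponential waiting time followed by a sweep of duration one. Hence $v=\Lambda/(1+\Lambda)$ in this case.

The next result is quoted for comparison only.

**Theorem 3.3** ([9]). *In the Lenski model let $\gamma=\delta_1$, $\varphi\sim N^{-b}$ and $\mu\sim N^{-a}$, with $0<b<1/2$ and $a>3b$. Then the relative fitness on day $\lfloor t/(\mu\varphi^2)\rfloor$ converges to*
$$\Big(1+2(1+q)\frac{\beta\ln\beta}{\beta-1}\,t\Big)^{1/(2(1+q))}.$$

## 4. The main results

Assumptions 1 and 2 are in force from now on. Call a type $i\ge1$ *successful* if $Z_i$ reaches $L$ by time $T_i+L$. Let $i_1<i_2<\cdots$ be the successful types, and let $i_0=0$.

**Theorem 4.1.** *The following converge jointly in law:*

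- *(a) $(T_{i_k}/L,\,m_{i_k})_{k\geq 1}$ to $(t_k,\mathsf m_k)_{k\geq 1}$, and the parent relation among successful types to that of the PIT;*
- *(b) $L^{-1}\ln^+Z_{i_k}(\,\cdot\,L)$ to $H_k$, locally uniformly, for every $k\ge0$;*
- *(c) $\bar m(\,\cdot\,L)$ to $F$, in the Skorokhod $M_1$ topology.*

*For every $T$, with probability tending to one, all other types satisfy $Z_i<L$ on $[0,TL]$.*

In the scaling of [5], the trajectories have jumps at birth and at extinction. These are the walls of the "houses" found there for a single sweep.

**Corollary 4.2.** *If $\ln(1/s)/\ln N\to b\in[0,1)$, then, jointly with the above and in the $M_1$ topology,*
$$\frac{\ln^+n_{i_k}(\,\cdot\,L)}{\ln N}\ \Longrightarrow\ \big(b+(1-b)H_k\big)\mathbf 1_{[t_k,t_k^\dagger)} .$$

The second theorem concerns a time scale that contains of order $1/s$ sweeps.

**Theorem 4.3.** *Assume in addition that $\int a^2\gamma(da)<\infty$ and that $s\ge N^{-b}$ for some $b<1$. Then $s\bar m(tL/s)$ converges in probability, locally uniformly in $t$, to the solution of*
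$$y'=v(\Lambda,\gamma)\,\psi(y)^2,\qquad y(0)=0 .\tag{4.1}$$
*In the same sense, $s$ times the width tends to zero.*

**Corollary 4.4 (power law with clonal interference).** *In the Lenski model let $N^{-b}\le\varphi\to0$ for some $b<1$, let $\mu\ln(N\varphi)\to\lambda\in(0,\infty)$, and let $\int a^2\gamma(da)<\infty$. Then the relative fitness on day $\lfloor t\ln(N\varphi)/\varphi^2\rfloor$ converges in probability, locally uniformly, to*
$$\big(1+2(1+q)\,v\ln\beta\;t\big)^{1/(2(1+q))},\qquad v=v\Big(\frac{\lambda\beta}{\beta-1},\gamma\Big).$$

**Remark.**

1. Interference leaves the exponent of Theorem 3.3 unchanged and alters only the time constant. For $\gamma=\delta_1$ it slows time down by the factor $1+\frac{\beta}{\beta-1}\mu\ln(N\varphi)$.
2. Theorem 4.1 covers the whole range $1/N\ll s\ll1$, including sequences $s=N^{-1+o(1)}$, which lie outside the setting of [5]. We do not treat fixed $s$.
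3. The moment conditions are the natural ones. The first moment makes $\nu$ finite, and the second makes $v$ finite.

### 4.1. The main idea and the structure of the proof

Section 5 shows that the mean fitness is almost increasing on the whole time horizon. This is a moderate deviation version of Fisher's fundamental theorem. It bounds the future growth rate of a mutant by a quantity known at its birth.

As in [2], an invasion is divided into two phases. In the *first phase* (Section 6) the mutant has at most about $1/s$ copies, the threshold identified in [3]. We control it by supermartingales modelled on Kimura's fixation formula [12]. The estimates are linear in the number of mutants, so they can be summed over all unsuccessful ones.

In the *second phase* (Section 7) the Euler scheme shows that $\ln Z_i$ has slope $m_i-\bar m$. It also shows that changes of $\bar m$ can be foreseen well in advance. This yields the Poisson limit for the mutants that leave the first phase.

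Section 8 identifies the limit. For Theorem 4.3 we use a second Euler scheme, whose steps contain a large but fixed number of sweeps and on which $\psi$ is frozen.

## 5. Some elementary properties

We treat two cases together, on the time interval $[0,2RL]$.

- *Case I* (Theorem 4.1): $R=T\ge1$ is fixed.
- *Case II* (Theorem 4.3): $R=T_0/s$ with $T_0$ fixed.

In both cases $R\le\kappa^C$. Constants $c,C$ may change from line to line, and "w.h.p." means with probability tending to one. Processes are constant between the times in $h\mathbb N_0$, and lengths of time intervals are rounded to multiples of $h$.

We replace $\psi(y,w)$ by $\psi(y\wedge y^*,w)$ with $y^*$ large, so that $\inf_y\psi(y)>0$. The conclusions for the modified process show that w.h.p. it agrees with the original one on the time interval in question. Put
$$\sigma^2(t)=\sum_jx_j(m_j-\bar m)^2,\qquad D(t,y)=\sum_jx_j(t)\,(y-m_j)^+ .$$

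Choose $\varepsilon\to0$ so slowly that $\varepsilon\ge\max(s^{1/4},1/\ln L)$ and that w.h.p.
$$\sum_{i:\,T_i\in I}A_i\le\varepsilon^2/s\quad\text{for all intervals }I\subset[0,2RL]\text{ of length at most }sL/\varepsilon^2 .\tag{5.1}$$
To see that this is possible, fix $\varepsilon$ and cut $[0,2RL]$ into $O(R/s)$ such intervals. Each contains a binomial number of mutations with bounded mean. So the sums are uniformly integrable, and in Case II so are their squares. Each sum therefore exceeds $\varepsilon^2/(2s)$ with probability $o(s/R)$. A diagonal argument gives (5.1).

### 5.1. One step

Let the width be at most $\varepsilon/s$. Since $\sum_i x_ig_i^0=0$, Assumption 2(i) gives
$$g_i^0=\sum_jx_jc_{ij}(m_i-m_j),\qquad c_{ij}=c_{ji}=1+o(1).\tag{5.2}$$
Including the loss by mutation, a complete step changes $Z_i$ by $hg_iZ_i$ in mean, where $g_i^0-2/\kappa\le g_i\le g_i^0$. For extinct types we set $g_i=m_i-\bar m$. Hence
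$$g_i\le(1+o(1))D(t,m_i),\qquad |g_i-(m_i-\bar m)|\le o(1)\big(1+|m_i-\bar m|+D(t,\bar m)\big).\tag{5.3}$$
Let $n_{\ge y}$ and $n_{<y}$ count the individuals with fitness $\ge y$ and $<y$. When (5.2) is summed over one of these groups, pairs within the group cancel. So reproduction gives
$$\mathbb E\Delta n_{\ge y}\ge\tfrac h2(y-\bar m)\,n_{\ge y},\qquad \mathbb E\Delta n_{<y}\le-\tfrac h2(\bar m-y)\,n_{<y}.\tag{5.4}$$
A mutation with parent $j$ and mark in $da$ occurs in the next step with probability
$$(1+o(1))\frac{\lambda h}{sL}\,x_j\,\gamma(da).\tag{5.5}$$
By Jensen's inequality, $\sum_jx_jD(t,m_j)^2\le\sigma^2(t)$.

**Lemma 5.1.** *Assumptions 2(ii) and (iii) also hold for the change of the existing types in a complete step, with other constants $c_0,C_0$. In both versions:*

- *(a) $\mathbb E|\xi_f|^3\le CzV_f$, where $z=\max(\|f\|_\infty,V_f^{1/2})$.*
- *(b) $\ln\mathbb Ee^{\xi_f}=(\rho^2/2+o(1))V_f$, uniformly over all $f$ with $\|f\|_\infty+V_f\le\sqrt\varepsilon$ whose support has frequency at most $\varepsilon$.*

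*Proof.* Mutation subtracts from $\sum_i f_in_i$ a variable that is bounded by $\|f\|_\infty$ and has second moment at most $CV_f/N$. The first claim follows by the Cauchy–Schwarz inequality.

Applying (ii) to $\pm c_0f/z$ gives $\mathbb E\cosh(c_0\xi_f/z)-1\le CV_f/z^2$. Since $|u|^3e^{|u|/2}\le C(\cosh u-1)$, this implies (a). For small $z$ it also implies $\mathbb E|\xi_f|^3e^{|\xi_f|}\le CzV_f$. Taylor's formula and (iii) give (b). ∎

### 5.2. Localisation

Let $\zeta$ be the minimum of $2RL$ and the first time $t$ at which one of the following fails.

- **(Z1)** The width is at most $\varepsilon/s$.
- **(Z2)** $\bar m(t)\le R/\varepsilon$.
- **(Z3)** For all $u\le t$ and $y\ge0$,
$$\bar m(t)-\bar m(u)\ge\frac14\int_u^t\sigma^2-\frac1L,\qquad D(t,y)\le\Big(1+\frac2L\Big)D(u,y)+\frac2L .$$

Before $\zeta$ we have $h\sigma^2\le\varepsilon\sum_jx_j|m_j-\bar m|\le2\varepsilon\bar m$, which controls the last step. Thus (Z2) and (Z3) give the deterministic bounds
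$$\int_0^\zeta\sigma^2\le CR/\varepsilon,\qquad \int_0^\zeta(\sigma+\sigma^2)=o(RL).\tag{5.6}$$

**Lemma 5.2.** *W.h.p. (Z3) holds at time $\zeta$.*

*Proof.* Let $y=\infty$, or let $y\le RL^2$ be a multiple of $1/L$. Put $\phi_i=m_i\wedge y$, $X=\sum_i x_i\phi_i$ and $Q=\sum_i x_i(\phi_i-X)^2$. By (5.2), reproduction changes $X$ in mean by
$$\frac h2\sum_{i,j}x_ix_jc_{ij}(\phi_i-\phi_j)(m_i-m_j)\ge\frac h2Q .$$
Mutations do not decrease $X$. Apply Assumption 2(ii) to $f_i=-cs(\phi_i-X)$, for which $V_f=c^2h\kappa Q$. For small $c$ it shows that $e^{-c\kappa Y}$ is a supermartingale up to $\zeta$, where $Y(t)=X(t)-\frac14\int_0^tQ$.

Suppose that $Y$ drops by more than $1/L$ on $[0,\zeta]$. Then, for some integer $0\le k\le2LR/\varepsilon$, it falls below $(k-1)/(2L)$ after first reaching $k/(2L)$. For given $y$ and $k$ this has probability at most $e^{-c\kappa/(2L)}$, and there are at most $\kappa^C$ pairs $(y,k)$.

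The case $y=\infty$ gives the first inequality in (Z3). Since $D(t,y)=y-X(t)$ is increasing and 1-Lipschitz in $y$, the second follows for $y\le RL^2$. For larger $y$ and $u<\zeta$, use $D(t,y)\le y$ and $D(u,y)\ge y-R/\varepsilon$. ∎

For each mutant define
$$D_i=D(T_i-h,m_i),\qquad B_i=D(T_i-h,m_{p(i)}),\qquad\text{so that}\quad D_i\le a_i+B_i .$$

**Lemma 5.3.** *W.h.p. (Z1) holds at time $\zeta$.*

*Proof.* By (5.5) and (5.6), $\mathbb E\sum_{T_i\le\zeta}B_i^2\le CR/(\varepsilon sL)$. Hence some $B_i$ exceeds $\varepsilon^2/s$ with probability at most $CRs/(\varepsilon^5L)\to0$.

Let $M^+(t)$ be the largest fitness of a type born by time $t$. By (5.1) and Lemma 5.2, w.h.p.
$$M^+(t)-\bar m(t)\le D(t,M^+(t))\le C\varepsilon^2/s\qquad\text{for all }t\le\zeta .$$
In Case I, this bound at time $\zeta-h$ and (5.1) give $M^+(\zeta)\le R/\varepsilon+C\varepsilon^2/s\le\varepsilon/s$.

In Case II let $r=sL/(2\varepsilon^2)$, $u\in r\mathbb N_0$ and $y=\bar m(u)-\varepsilon/(2s)$. Mutations cannot increase $n_{<y}$. By (5.4) and (Z3),
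$$\mathbb P[\,n_{<y}(u+r)>0,\ u+r\le\zeta\,]\le Ne^{-cL/\varepsilon}.$$
Since $\ln N=O(L)$, the sum of these bounds over $u$ tends to zero. Choose $u$ with $u+r\le\zeta<u+2r$, or $u=0$ if $\zeta<r$. By (5.1), all fitness values at time $\zeta$ lie between $\bar m(u)-\varepsilon/(2s)$ and $\bar m(u)+C\varepsilon^2/s$. ∎

## 6. The first phase of an invasion

Choose $\delta\to0$ so slowly that $\Gamma=e^{2/\delta}\le1/\varepsilon$ and that the terms $o(1)$ in (5.3) and Lemma 5.1(b) are $o(\delta)$. Put $\tau_0=0$ and, for $i\ge1$,
$$\theta_i=\frac2{\rho^2}(1+\delta)(D_i+\delta),\qquad \tau_i=\inf\{t\ge T_i:\theta_iZ_i(t)\ge1/\delta\}.$$
Type $i$ is *hidden* on $[T_i,\tau_i)$ and *established* afterwards. Hidden types satisfy $Z_i\le C/\delta^2<L$. The *contenders* are the elements of $\mathcal C=\{i\ge1:\tau_i\le\zeta\}$.

**Lemma 6.1.** *Conditionally on $\mathcal F_{T_i}$, on the event $\{T_i\le\zeta\}$, and for $t\ge0$:*

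- *(a) $\mathbb P[T_i+t\le\tau_i\le\zeta]\le(1+o(1))\,s\theta_ie^{-t/\Gamma}$;*
- *(b) $\mathbb E[Z_i(T_i+t);\,T_i+t<\tau_i\wedge\zeta]\le\Gamma se^{-t/\Gamma}$;*
- *(c) $\mathbb E\int_{T_i}^{\tau_i\wedge\zeta}(1+\theta_i)Z_i\le\Gamma s$;*
- *(d) $\mathbb EZ_i(\tau)\le C\Gamma s$ for all stopping times $T_i\le\tau\le\tau_i\wedge\zeta$.*

*Proof.* Let $U=\theta_iZ_i$ and consider a step that starts before $\tau_i\wedge\zeta$. By (Z1) at times $T_i-h$ and $T_i$, we have $s\theta_i\le C\varepsilon$. So Lemma 5.1(b) applies to $f=-s\theta_i\mathbf 1_{\{i\}}$, for which $V_f=h\theta_iU\le C\varepsilon/\delta$. By (5.3) and (Z3), $g_i\le(1+o(\delta))(D_i+\delta)$. Therefore
$$\ln\mathbb Ee^{-\Delta U}=hU\Big(\frac{\rho^2}2\theta_i(1+o(\delta))-g_i\Big)\ge c\delta h\theta_iU .$$
Since $U<1/\delta$ and $\theta_i\ge c\delta$, the process $\Phi=1-e^{-U}$ satisfies
$$\mathbb E\Delta\Phi\le-h(1+\theta_i)U/\Gamma\le-h\Phi/\Gamma .$$
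Moreover, $\Phi(T_i)\le s\theta_i$ and $\Phi(\tau_i)\ge1-e^{-1/\delta}$, and $U\le2\Phi/\delta$ before $\tau_i$. Optional stopping gives (a)–(c). Finally, (d) follows from (c) and $g_i\le C\theta_i$. ∎

Combining (a) with (5.5), we obtain for every adapted $\phi\ge0$
$$
\begin{aligned}
&\mathbb E\sum_{i\in\mathcal C}\phi(T_i-h,p(i),A_i)\\
&\quad\le\frac{\Lambda+o(1)}L\,\mathbb E\int_0^\zeta\!dt\sum_jx_j\int\!\gamma(da)\,\big[a\psi(sm_j,sa)+D(t,m_j)+\delta\big]\phi(t,j,a).
\end{aligned}\tag{6.1}
$$
Together with (5.6) and Lemma 6.1, this gives
$$
\begin{gathered}
\mathbb E|\mathcal C|\le CR,\qquad \mathbb E\sum_{i\in\mathcal C}\big(B_i+|m_{p(i)}-\bar m(T_i-h)|\big)=o(R),\\
\mathbb E\sum_{i\in\mathcal C}\big(\tau_i-T_i+Z_i(\tau_i)\big)\le C\Gamma R .
\end{gathered}\tag{6.2}
$$

Next we show that chains of mutations within hidden types are harmless. Let $M(t)$ be the largest fitness among type $0$ and the contenders born by time $t$. Let $e_i$ be the positive part of the amount by which $m_i$ exceeds the largest fitness established by time $T_i-h$. Then $e_i\le a_i+e_i'$, where $e_i'=e_{p(i)}$ if $p(i)$ is hidden at that time, and $e_i'=0$ otherwise. Put
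$$W(t)=\sum_{j\text{ hidden}}x_j(1+\theta_j)(1+e_j).$$
For $u\le t\le\zeta$, the definitions give
$$M(t)-M(u)\le\sum_{i\in\mathcal C,\ u<T_i\le t}(a_i+e_i'),\qquad \bar m(t)\le M(t)+\sum_{j\text{ hidden}}x_je_j .\tag{6.3}$$

**Lemma 6.2.** *We have $\mathbb E\int_0^\zeta W\le C\Gamma R/\kappa$ and $\mathbb E\sum_{i\in\mathcal C}e_i'=o(R)$. Moreover, $\zeta=2RL$ w.h.p.*

*Proof.* The quantity $\Sigma=\mathbb E\sum_{T_i\le\zeta}(1+e_i)$ is finite. By (5.5) and Lemma 6.1(c),
$$\Sigma\le\frac C{sL}\,\mathbb E\int_0^\zeta(1+W),\qquad \mathbb E\int_0^\zeta W\le\frac{\Gamma s}\kappa\,\Sigma .$$
Hence $\Sigma\le CR/s$, and the first bound follows. By (Z3), $D(t,m_j)\le C\theta_j$ before $\zeta$. So (6.1) bounds $\mathbb E\sum_{\mathcal C}e_i'$ by $CL^{-1}\mathbb E\int_0^\zeta W$.

By (6.1), $R^{-1}\sum_{\mathcal C}a_i$ is tight. Indeed, in Case II its mean is bounded. In Case I, the expected number of contenders with $A_i>K$ is at most $C\int_K^\infty(1+a)\gamma(da)$. By Lemma 6.1(d), the last sum in (6.3) has mean at most $C\Gamma s\Sigma/\kappa=o(R)$ at time $\zeta$.

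Thus $\bar m(\zeta)/R$ is tight, and (Z2) holds at $\zeta$ w.h.p. Lemmas 5.2 and 5.3 complete the proof. ∎

The last two lemmas of this section are needed only in Case II.

**Lemma 6.3.** *Let $u$ be a stopping time and let $y$ be $\mathcal F_u$-measurable. The time from $u$ until $\bar m$ exceeds $y$ or $\zeta$ occurs has conditional mean at most $CL\big(1+(y-\bar m(u))^+\big)$.*

*Proof.* There is $a_*>0$ such that $a_i\ge4a_*$ with probability at least $1/2$, whatever the parent. Let $\chi$ be the minimum of $\zeta$ and the first time after $u$ at which $\bar m>\bar m(u)+a_*$. By iteration, it suffices to show that $\mathbb P[\chi\le u+CL\mid\mathcal F_u]\ge c$.

Let $Z=sn_{\ge\bar m(u)+2a_*}$. In each step let $\pi$ be the frequency, after reproduction, of individuals with fitness in $[\bar m(u)-2a_*,\bar m(u)+2a_*)$. Mutation never decreases $Z$, and it adds $s$ to $Z$ with probability at least $ch\pi/(sL)$. Put $\vartheta(t)=\vartheta_0\exp(-a_*(t-u-L)^+/8)$, with $\vartheta_0$ small. By (5.4) and Assumption 2(ii), there is $c_1>0$ such that
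$$\exp\Big(-\vartheta(t)Z(t)+\frac{c_1}L\int_u^{t\wedge(u+L)}\pi\Big)$$
is a supermartingale up to $\chi$.

Before $\chi$, the conditional mean of $1-\pi$ is at most $C(1\wedge\sigma^2)$. By (Z3), $\int_u^\chi1\wedge\sigma^2\le C$. So $\int_u^\chi(1-\pi)\le L/2$ with probability $1-O(1/L)$. For large $C$ we have $\vartheta Z\le\vartheta\kappa\to0$ at time $u+CL$. Hence $\mathbb P[\chi>u+CL\mid\mathcal F_u]\le e^{-c_1/2}+o(1)$. ∎

In Case II let $u_0$ be uniform on $[0,RL)\cap h\mathbb N_0$, independent of the process, and include it in $\mathcal F_0$. In Case I let $u_0=0$, so that the next lemma is trivial.

**Lemma 6.4.** *W.h.p. every contender born by time $u_0$ is established by time $u_0$. The number of these contenders with $m_i\ge\bar m(u_0)-1$ is tight, and so is $M(u_0)-\bar m(u_0)$.*

*Proof.* The first claim follows from (6.2), since $\Gamma R=o(RL)$.

By (Z3), $m_i-\bar m(t)\le2D_i+1$ for $T_i\le t<\zeta$. Also, once $\bar m$ exceeds $m_i+2$, it stays above $m_i+1$ until $\zeta$. By Lemma 6.3, the set of $t\in[\tau_i,\zeta)$ with $m_i\ge\bar m(t)-1$ therefore has conditional mean length at most $CL(1+D_i)$. By (6.1) and (6.2),
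$$\frac1R\,\mathbb E\sum_{i\in\mathcal C}(1+D_i)\le C,\qquad \frac1R\,\mathbb E\sum_{i\in\mathcal C}(1+D_i)\mathbf 1_{\{D_i>K\}}\le C\int_{cK}^\infty a^2\gamma(da)+o(1)$$
for $K\geq 1$. The first bound gives the second claim. The second bound controls the probability that $M(u_0)-\bar m(u_0)>2K+1$. Finally, $\bar m-M\le W$ by (6.3), and $W(u_0)\to0$ in probability by Lemma 6.2. ∎

## 7. The second phase of an invasion

Fix $T$, and put $J=[u_0,u_0+TL]$ and $\psi_0=\psi(s\bar m(u_0))\in[c,C]$. All statements about $J$ hold also for slightly longer intervals. A type is *relevant* if it belongs to $\mathcal C\cup\{0\}$, is born by the end of $J$, and satisfies $m_i\ge\bar m(u_0)-1$.

**Lemma 7.1.**

- *(a) $\mathbb E\int_{J\cap[0,\zeta)}(\sigma+\sigma^2)=o(L)$, and w.h.p. $\int_JW<\kappa^{-1/2}$.*
- *(b) The number of contenders born in $J$ has bounded mean, and their marks are tight. W.h.p. they satisfy $\tau_i-T_i\le\sqrt L$, $Z_i(\tau_i)\le L$ and $m_{p(i)}=\bar m(T_i-h)+o(1)$.*
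- *(c) The following are tight: the number of relevant types, their values $m_i-\bar m(u_0)$, and the suprema over $J$ of $|\bar m-\bar m(u_0)|$ and $D(t,\bar m(t))$.*
- *(d) $\sup_J|g_i-(m_i-\bar m)|\to0$ in probability, uniformly over relevant types.*

*Proof.* In Case II a given time lies in $J$ with probability at most $C/R$. So (a) and (b) follow from (5.6), (6.1), (6.2) and Lemma 6.2.

By (a), every unit interval in $J$ contains a time at which $W\le\kappa^{-1/2}$. Now (c) follows from Lemma 6.4, (6.3) and (Z3). For the last item we use
$$D(t,\bar m(t))\le2\sigma(u_0)+2|\bar m(t)-\bar m(u_0)|+1,$$
where $\sigma(u_0)\to0$ in probability by (5.6). Finally, (d) follows from (c) and (5.3). ∎

### 7.1. The stochastic Euler scheme

**Lemma 7.2.** *Fix $\eta>0$. There are tight variables $K_N$ such that w.h.p. the following holds for all relevant $i$ and all $u\le t$ in $J$ with $u\ge\tau_i$.*

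- *(a) $|\ln(Z_i(t)\vee L^2)-\ln(Z_i(u)\vee L^2)|\le K_N(1+t-u)$.*
- *(b) If $Z_i\ge2L^2$ on $[u,t]$, then $\big|\ln Z_i(t)-\ln Z_i(u)-\int_u^t(m_i-\bar m)\big|\le\eta L$.*
- *(c) If $Z_i(u)\ge L^3$ and $m_i-\bar m\ge\eta$ on $[u,t]$, then $\ln Z_i(t)\ge\ln Z_i(u)+\eta(t-u)/2-1$.*

*Proof.* By Lemma 7.1, for large $K$ it is arbitrarily likely that $|g_i|\le K$ on $J$ for all relevant types. Fix $r\le1/(100K)$. For each $i\in\mathcal C\cup\{0\}$, cut the time after $\tau_i\vee u_0$ into cells of length $r$.

Consider a cell $[u,u+r]$, and put $z=Z_i(u)\vee L^2$. Stop the martingale
$$\mathcal N(t)=Z_i(t)-Z_i(u)-\int_u^tg_iZ_i$$
at $\zeta$, or when $Z_i>2z$ or $|g_i|>K$. By Lemma 5.1, $\exp(\vartheta\mathcal N-C\vartheta^2\int Z_i)$ is a supermartingale for each fixed $\vartheta$ and large $N$. Taking $\vartheta=\pm cr$ gives
$$\mathbb P\big[\sup|\mathcal N|>r^2z\,\big|\,\mathcal F_u\big]\le2e^{-cr^3L^2}.$$
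The expected number of cells is at most $\kappa^C$. So w.h.p. $|\mathcal N|\le r^2z$ in all of them.

On this event $|Z_i(t)-Z_i(u)|\le3Krz$, and the level $2z$ is not reached. This gives (a). If $Z_i(u)\ge L^2$, it also gives
$$\ln Z_i(t)-\ln Z_i(u)=\int_u^tg_i+O(K^2r^2)$$
within the cell. The error per unit of time is $O(K^2r)$. Choosing $r$ small, summing over the cells and using Lemma 7.1(d), we obtain (b) and (c). ∎

**Lemma 7.3.** *Fix $\eta>0$. W.h.p., if a contender born in $J$ satisfies $m_i-\bar m\ge\eta$ on $[\tau_i,\tau_i+\sqrt L]$, then $Z_i$ reaches $L^3$ in this interval without first falling below $1$.*

*Proof.* The $\theta_i$ of these contenders are tight, so $Z_i(\tau_i)\ge1/(\delta\theta_i)\to\infty$ in probability. Before $\zeta$ and while $g_i\ge\eta/2$, both
$$\exp(-c\eta Z_i)\qquad\text{and}\qquad\exp\big(-c\eta e^{-\eta(t-\tau_i)/8}Z_i\big)$$
are supermartingales for small $c$, by Lemma 5.1. They start near zero. The first is bounded below when $Z_i\le1$. The second is near one at time $\tau_i+\sqrt L$ if $Z_i<L^3$. We conclude by optional stopping and Lemma 7.1(b), (d). ∎

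### 7.2. The arrival of contenders

**Proposition 7.4.** *The points $(\psi_0(T_i-u_0)/L,\,A_i)$, for $i\in\mathcal C$ with $T_i>u_0$, converge in law to a Poisson process with intensity $dt\,\nu(da)$, restricted to $t\le T$ in Case I. Moreover,*
$$\limsup_N\ \mathbb E\sum_{i\in\mathcal C,\ 0<T_i-u_0\le tL/\psi_0}\phi(A_i)\le t\int\phi\,d\nu\tag{7.1}$$
*for bounded $\phi\ge0$, and in Case II also for $\phi(a)=a$.*

*Proof.* We obtain (7.1) from (6.1). The terms $D+\delta$ contribute $o(1)$, by Lemma 7.1(a). By dominated convergence we may replace $\psi(sm_j,sa)$ by $\psi_0$, since
$$\sum_jx_j|\psi(sm_j,sa)-\psi_0|\le C\min\big(1,\ s(\sigma+|\bar m-\bar m(u_0)|+a)\big).$$

Put $u_k=u_0+k\sqrt L/\psi_0$, and call $[u_k,u_{k+1}]$ the $k$th block. Let $X_k$ be the largest mark of a contender with $u_k<T_i\le\tau_i\le u_{k+1}$, or $0$ if there is none. Fix $x>0$ and put $p_k=\mathbb P[X_k>x\mid\mathcal F_{u_k}]$. The main task is to show that
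$$\sum_{k<t\sqrt L}p_k\ge t\,\nu((x,\infty))-o_{\mathbb P}(1).\tag{7.2}$$

Fix a large $K$ and a small $\eta>0$. Call block $k$ *good* if

- $u_k<\zeta$ and $D(u_k,\bar m(u_k))+|\bar m(u_k)-\bar m(u_0)|\le1/\delta$;
- every established type with $m_j>\bar m(u_k)+\eta/2$ has $x_j(u_k)<\exp(-L^{3/4})$.

This event belongs to $\mathcal F_{u_k}$. Let $\chi_k$ be the minimum of $\zeta$ and the first time after $u_k$ at which $\bar m>\bar m(u_k)+\eta$. Put $p_k'=\mathbb P[\chi_k\le u_{k+1}\mid\mathcal F_{u_k}]$.

*Step 1: all but $o_{\mathbb P}(\sqrt L)$ blocks are good.* By Lemma 7.1, the first condition holds w.h.p. for all blocks. Suppose that type $j$ violates the second condition at $u_k$ and at $u_l>u_k$. Then $j$ is relevant, and $m_j-\bar m\ge\eta/3$ on $[u_k,u_l]$ by (Z3). Since $x_j\le1$, Lemma 7.2(c) gives $u_l-u_k\le CL^{3/4}/\eta$. So each relevant type spoils $O(L^{1/4})$ blocks.

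*Step 2: the sum of $p_k'$ over good blocks tends to zero in probability.* Consider a good block and the established types with $m_j>\bar m(u_k)+\eta/2$. By Lemma 7.2(a), their frequencies stay below $\exp(-L^{3/4}/2)$ until time $u_{k+1}+1$. The same holds for types that become established during this period, since they start from $Z_j\le L$.

At some time in $[u_{k+1},u_{k+1}+1]$ we have $W\le\kappa^{-1/2}$, and hence $\bar m\le\bar m(u_k)+\eta/2+o(1)$. By (Z3), $\chi_k>u_{k+1}$. This holds w.h.p. for all good blocks simultaneously.

Now sum $p'_k$ over the good blocks up to and including the first one with $\chi_k\le u_{k+1}$. The mean of this sum is the probability that such a block exists, which tends to zero. W.h.p. this sum is the full sum.

*Step 3: a lower bound in a good block.* We condition on $\mathcal F_{u_k}$. The *cohort* consists of the mutants born in the block with $x<A_i\le K$ and $|m_{p(i)}-\bar m(u_k)|\le2\eta$. By (5.3) and (Z3), they satisfy $g_i^0\ge\psi_0A_i-4\eta$ before $\chi_k$. Put
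$$\vartheta_i=\frac2{\rho^2}(\psi_0A_i-5\eta)\in[c,C],\qquad S=\sum_{\text{cohort}}\vartheta_iZ_i .$$
Let $\omega$ be the minimum of $u_{k+1}$, $\chi_k$, and the first time at which $S\ge\Gamma^2$ or a member of the cohort is established.

By Lemma 5.1(b), reproduction does not increase $e^{-S}$ in mean before $\omega$. Let $\Pi$ be the sum, over the mutation parts of the steps, of
$$\Delta\Pi=-\ln\mathbb E\big[e^{-\Delta S}\,\big|\,\text{state after reproduction}\big].$$
Then $e^{-S+\Pi}$ is a supermartingale up to $\omega$, and $|\Pi|\le C/\sqrt L$. From $\mathbb E[e^{-S(\omega)}(1+\Pi(\omega))]\le1$ we get
$$(1+C/\sqrt L)\,\mathbb E\big[1-e^{-S(\omega)}\big]\ge\mathbb E\,\Pi(\omega).\tag{7.3}$$

We first bound the left side. By Lemma 6.1(d), $\mathbb ES(\omega)\le C\Gamma/\sqrt L$, so $\mathbb P[S(\omega)\ge\Gamma^2]=o(L^{-1/2})$. By Lemma 6.1(b), the hidden part of $S(u_{k+1})$ has mean at most $C\Gamma^2/L$ on $\{u_{k+1}<\zeta\}$. Hence both $\mathbb E[1-e^{-S(\omega)}]$ and $\mathbb P[\omega<u_{k+1}]$ are at most $p_k+p_k'+o(L^{-1/2})$.

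For the right side, note that before $\omega$ the cohort has frequency $o(1)$, and the excluded parents have frequency at most $\sigma^2/\eta^2$. So (5.5) gives
$$\mathbb E[\Delta\Pi\mid\mathcal F_t]\ge\frac hL\Big(\psi_0\,\nu((x,K])-C\eta-o(1)-C\sigma^2/\eta^2\Big).$$
Inserting these bounds into (7.3) yields
$$(1+o(1))(p_k+p_k')\ge\frac{\nu((x,K])-C\eta-o(1)}{\sqrt L}-\frac C{\eta^2L}\,\mathbb E\Big[\int_{u_k}^{u_{k+1}\wedge\zeta}\sigma^2\,\Big|\,\mathcal F_{u_k}\Big].$$
We sum over good blocks and use Steps 1 and 2 and Lemma 7.1(a). Letting $\eta\to0$ and then $K\to\infty$ proves (7.2).

*Step 4: conclusion.* By (7.1), the sum in (7.2) has mean at most $t\nu((x,\infty))+o(1)$. So it converges to $t\nu((x,\infty))$ in $L^1$, for all $t$ and $x$. Since the limit is continuous in $t$, also $\max_kp_k\to0$ in probability. By [7, Theorem 3.1], these two properties of an adapted array imply that the points $(k/\sqrt L,X_k)$ converge to the stated Poisson process.

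Comparing with (7.1) for $\phi=1$ and letting $x\to0$, we see that the expected number of contenders not recorded by the $X_k$ tends to zero. ∎

## 8. Convergence to the PIT and to the power law

### 8.1. Subsequential limits

Write $\hat t=u_0+tL/\psi_0$. Number the contenders born after $u_0$ by $k=1,2,\dots$, and put
$$F^N(t)=\frac{\bar m(\hat t)-\bar m(u_0)}{\psi_0},\qquad \mathsf m_k^N=\frac{m_k-\bar m(u_0)}{\psi_0},\qquad H_k^N(t)=\frac{\ln^+Z_k(\hat t)}L .$$
By (Z3), $F^N$ is within $o(1)$ of a nondecreasing function. By Lemmas 7.1 and 7.2(a), the $\mathsf m_k^N$ are tight, $F^N$ is tight in $L^1_{\rm loc}$, and the $H_k^N$ are tight for locally uniform convergence, with continuous limits.

Pass to a subsequence along which these objects converge jointly with $\psi_0$, with $(M(u_0)-\bar m(u_0))/\psi_0$, and with the points of Proposition 7.4. By Skorokhod's representation we may argue pathwise. Denote the limits by $F$, $\mathsf m_k$, $H_k$, $\psi_0$, $\mathsf m_-$ and $(t_k,\alpha_k)$. Put
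$$G(t)=\int_0^tF,\qquad \ell_k(t)=G(t_k)-1+\mathsf m_k(t-t_k).$$
In Case I we include type $0$, with $t_0=0$ and $\ell_0\equiv0$.

**Lemma 8.1.** *Almost surely:*

- *(a) $F(t_k-)\le\mathsf m_k-\alpha_k\le F(t_k+)$ for $k\geq 1$;*
- *(b) $H_k=(1+\ell_k-G)^+\mathbf 1_{[t_k,\infty)}\le1$;*
- *(c) $G(t)=\max_{k:\,t_k\le t}\ell_k(t)$, for all $t$ in Case I, and whenever $F(t-)>\mathsf m_-$ in Case II.*

*Proof.* Part (a) follows from Lemma 7.1(b), (c).

By Lemma 7.2(b), $H_k'=\mathsf m_k-F$ a.e. on $\{H_k>0\}$. For $k\geq1$ we have $H_k=0$ on $[0,t_k]$, while $H_0(0)=1$. If $\mathsf m_k>F(t_k+)$, Lemmas 7.3 and 7.2(c) show that $H_k$ leaves zero immediately. Since $\mathsf m_k-F$ is nonincreasing, $H_k$ cannot leave zero once $\mathsf m_k\le F$. Together with $Z_k\le\kappa$, this gives (b).

By Lemma 7.1(a), $\sigma(\hat t)$ and $W(\hat t)$ tend to zero in measure. So at most times the hidden types have vanishing total frequency. If $F(t-)>\mathsf m_-$, Chebyshev's inequality shows the same for the established types born by time $u_0$. One of the finitely many remaining types then has frequency bounded below. Thus $\max_kH_k(t)=1$ for almost all $t$ in question, and (c) follows by continuity. ∎

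### 8.2. Proof of Theorem 4.1

Since $\ell_k(t_k)=G(t_k)-1$, Lemma 8.1(c) gives $G=\max_{j<k}\ell_j$ near $t_k$. By induction, this maximum is a function of the first $k-1$ Poisson points. Almost surely $t_k$ is not one of its finitely many kinks. Hence $F$ is continuous at $t_k$, and $\mathsf m_k=F(t_k)+\alpha_k$. This is the recursion of Definition 3.1, so every subsequential limit is the PIT.

Since $\alpha_k>0$, Lemma 7.3 shows that w.h.p. all contenders born in $[0,TL]$ are successful. The other mutants stay hidden until $2TL$, so they satisfy $Z_i<L$ and are not successful. This gives (b), the first part of (a), and the last statement of the theorem. The functions $F^N$ are asymptotically monotone and converge at $0$ and at the continuity points of $F$, which gives (c).

The types that are hidden or have frequency at most $1/L$ have total frequency at most $W+(1+|\mathcal C|)/L$. By (6.1), w.h.p. no contender has such a parent. So the parent $j$ of $k$ is successful or of type $0$, and it satisfies $H_j(t_k)=1$. ∎

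### 8.3. Proof of Corollary 4.2

We have $\ln n_i=\ln Z_i+\ln(1/s)$ and $L\sim(1-b)\ln N$. So Theorem 4.1 gives uniform convergence on compact subsets of $\{H_k>0\}$, and the upper bound $b+(1-b)H_k+o(1)$ everywhere. It remains to show that the levels below $b$ are crossed without backtracking, and that extinction occurs at time $(t_k^\dagger+o(1))L$. Fix $0<b_1<b_2<b$; if $b=0$, the upper bound already suffices.

*The ascent.* By Lemma 6.1(d), a mutant reaches $N^{b_2}$ individuals while hidden with probability at most $C\Gamma N^{-b_2}$. If it then falls below $N^{b_1}$ while still hidden, the supermartingale $\Phi$ shows that it becomes a contender with probability at most $2s\theta_iN^{b_1}$. The sum over all mutants is at most $C\Gamma N^{b_1-b_2}\to0$. After $\tau_i$, Lemmas 7.3 and 7.2(c) keep $Z_i$ above $1$ during the ascent.

*The descent.* By concavity, $\mathsf m_k-F$ is negative and bounded away from zero from shortly before $t_k^\dagger$ onwards. Let $u$ be the first time at which $Z_i\le\kappa^{\eta^2}$ after having exceeded $\kappa^{2\eta^2}$. For small $\eta$, with probability close to one, $u/L$ is close to $t_k^\dagger$ and $g_i\le-\eta$ on the rest of $J$. We stop the process at $\zeta$ or when $g_i>-\eta$.

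Then $e^{\eta(t-u)}Z_i$ is a supermartingale. Hence w.h.p. $Z_i$ falls below $1$ within time $2\eta L$, and $n_i$ does not return to $N^{b_2}$ after falling below $N^{b_1}$.

Finally, let $0<Z_i\le K$ and $f=\mathbf 1_{\{i\}}$, so that $V_f=hn_i/s\le n_i$. Lemma 5.1 gives $\mathbb E\xi_f^2\ge cV_f$ and $\mathbb E|\xi_f|^3\le Cn_iV_f$. Therefore $\mathbb E[\xi_f^2\wedge n_i^2]\ge cV_f$. Using $g_i\le0$ and $\sqrt{1+z}\le1+z/2-c(z^2\wedge1)$ for $z\ge-1$, we get
$$\mathbb E\,\Delta\sqrt{Z_i}\le-ch/\sqrt{Z_i}\le-ch/\sqrt K .$$
Starting below $1$, the process $Z_i$ thus leaves $(0,K]$ in mean time at most $C\sqrt K$. It leaves upwards with probability at most $1/K$. So the remaining time to extinction is tight. ∎

### 8.4. Proof of Theorem 4.3

It suffices to prove the theorem along the subsequence chosen in Section 8.1. The first step shows that the state at time $u_0$ is forgotten. It is a variant of the renewal argument in [10].

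**Lemma 8.2.** *In Case II, $F(t)/t\to v$ almost surely.*

*Proof.* Choose $r$ with $\nu((2/r,\infty))>0$. Since $H_k\le1$, we have $F(\infty)\ge\mathsf m_k\ge F(t_k-)+\alpha_k$ for all $k$. Thus $F(\infty)=\infty$, and Lemma 8.1(c) applies from some finite time on.

After that time there is a.s. a point with $\alpha_k>2/r$ and no other point in $[t_k-r,t_k+r]$. For $j<k$,
$$1\ge H_j(t_k)\ge(t_k-t_j)\big(\mathsf m_j-F(t_k-)\big).$$
Hence $\mathsf m_j\le F(t_k-)+1/r<\mathsf m_k-1/r$. At time $t_k$ the line $\ell_k$ lies one unit below $\max_{j<k}\ell_j$. So it lies above this maximum from time $t_k+r$ on, and there $G=\max_{j\ge k,\ t_j\le t}\ell_j$.

By the induction of Section 8.2, $F(t_k+r+\cdot)-\mathsf m_k$ is the resident fitness of the PIT built from the points after $t_k+r$. For each fixed $k$ these points form a Poisson process with intensity $dt\,\nu(da)$. So Theorem 3.2 applies a.s. to all $k$ simultaneously. ∎

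Put $\Delta_T=M(u_0+TL)-M(u_0)$. The laws of $u_0$ and $u_0+TL$ differ by $o(1)$ in total variation. Hence Lemma 6.4 bounds $M-\bar m$ at both times, uniformly in $T$. By Lemma 8.2, $\Delta_T/T-v\psi_0^2\to0$ in probability, as $N\to\infty$ and then $T\to\infty$.

We need this convergence in mean. Let $\Sigma_T$ be the sum of the marks of the points in Proposition 7.4 with first coordinate at most $T\sup\psi$. By (6.3) and Lemma 6.2, $\Delta_T\le C\Sigma_T$ up to a term of vanishing mean.

The variable $\Sigma_T$ converges in law, and by (7.1) its mean converges too. So it is uniformly integrable in $N$. Its limit is an integrable compound Poisson process in $T$, which after division by $T$ is uniformly integrable for $T\ge1$. Therefore
$$\lim_{T\to\infty}\limsup_{N\to\infty}\ \mathbb E\big|\Delta_T/T-v\psi_0^2\big|=0 .\tag{8.1}$$

Now put $Y(t)=sM(tL/s)$ and $y^N(t)=s\bar m(tL/s)$. Since $u_0$ is uniform, (8.1) says that
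$$\lim_{T\to\infty}\limsup_{N\to\infty}\ \mathbb E\int_0^{T_0}\Big|\frac{Y(t+sT)-Y(t)}{sT}-v\,\psi(y^N(t))^2\Big|\,dt=0 .$$
This is the consistency of the Euler scheme with step $sT$.

The integral of the difference quotient over $[0,t]$ is the average of $Y$ over $[t,t+sT]$ minus its average over $[0,sT]$. By (6.1), (6.3) and Lemma 6.2, $\mathbb EY(sT)\le s(CT+o(R))\to0$. Since $Y$ is nondecreasing and $\psi$ is bounded, it follows that
$$\sup_{t\le T_0}\Big|Y(t)-v\int_0^t\psi(y^N)^2\Big|\to0\quad\text{in probability}.$$

By Lemma 6.4, $Y-y^N\to0$ in measure on $[0,T_0]$. The function $y^N$ is asymptotically nondecreasing, and the integral is uniformly Lipschitz in $t$. So the last display also holds with $y^N$ in place of $Y$, on $[0,T_0-1]$. Gronwall's lemma gives the convergence to (4.1), and $T_0$ was arbitrary. The claim about the width follows from (Z1) and Lemma 6.2. ∎

*Proof of Corollary 4.4.* The relative fitness lies between the smallest and the largest rate $r=e^{sm/\ln\beta}$ in the population. By Theorem 4.3, its value on day $tL/s^2$ converges to $f(t)=e^{y(t)/\ln\beta}$. Equation (4.1) becomes $(f^{2(1+q)})'=2(1+q)v/\ln\beta$. It remains to insert $s=\varphi\ln\beta$, $L\sim\ln(N\varphi)$ and $\Lambda=\lambda\beta/(\beta-1)$. ∎

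## 9. Appendix

**Proposition 9.1.** *The Cannings and Lenski models satisfy Assumption 2. So does a discretisation of the Moran model that agrees with it w.h.p.*

*Proof.* **Moran model.** Take $h/s=N^{-10}$. In each step perform at most one replacement, with probability $h/s$ times its rate. While the width is at most $1/s$, one step of this chain and the continuous-time process can be coupled to make the same transition, with at most one event, outside an event of probability $O(N^{-18})$. Our horizons contain at most $N^{13}$ steps, so the coupling succeeds w.h.p.

Property (i) holds with $g_i^0=m_i-\bar m$. For $X=\sum_i f_i\Delta n_i$,
$$\mathbb EX^2=(2+o(1))\frac hs\Big(\sum_i n_if_i^2-\frac1N\Big(\sum_i n_if_i\Big)^2\Big),$$
and $(\mathbb EX)^2\le\mathbb P[X\ne0]\,\mathbb EX^2=o(V_f)$. The Cauchy–Schwarz inequality gives (iii), with $\rho^2=2$. Since $|X|\le2\|f\|_\infty$, (ii) follows as well.

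**Cannings and Lenski models.** Here $h=s$. We index by individuals, so that $V_f=\sum_kf_k^2$. Let $Y_k$ be the weight of individual $k$, or its geometrically distributed clone size. Normalise by a constant so that the means $w_k=\mathbb EY_k$ have average one. Then
$$w_k=1+o(1),\qquad w_k-w_l=(1+o(1))\,s(m_k-m_l).$$
The $Y_k$ are independent, with uniformly bounded exponential moments. Their average $\bar Y$ satisfies $\mathbb P[\bar Y<1/2]\le e^{-cN}$ and $\mathbb E(\bar Y-1)^4\le C/N^2$.

*(i).* The mean offspring numbers of $k$ and $l$ differ by $\mathbb E[(Y_k-Y_l)/\bar Y]$.

In the Cannings model write $Y_k=w_kY$ and $Y_l=w_lY'$, and let $Q$ be the sum of the other weights. Exchanging $Y$ and $Y'$ in the term belonging to $l$, we find that the difference equals
$$(w_k-w_l)\,\mathbb E\,\frac{NY\big((w_k+w_l)Y'+Q\big)}{(w_kY+w_lY'+Q)(w_lY+w_kY'+Q)} .$$
The fraction tends to $Y$ in probability and is at most $C\min(N,Y/\bar Y)$. So its mean tends to one.

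In the Lenski model, condition on the sum $n$ of the two clone sizes. The first size then has a law on $\{1,\dots,n-1\}$ with weights proportional to $z^j$, where $|\ln z|\le Cs|m_k-m_l|$. So the conditional mean of $Y_k-Y_l$ is at most $Cn^2s|m_k-m_l|$ in absolute value. Since $1/\bar Y\le\beta$ and $\bar Y\to1$ in probability, replacing $\bar Y$ by $1$ causes an error $o(s|m_k-m_l|)$.

*(ii).* Let $X$ be the sum of $f$ over the new generation. Subtracting a constant from $f$ does not change $\xi_f$. So we may assume that $\sum_k w_kf_k=0$, at the cost of constant factors in $\|f\|_\infty$ and $V_f$.

Exponential moments for sampling without replacement are bounded by those for sampling with replacement [11, Theorem 4]. Put $S=\sum_k Y_k(e^{f_k}-1)$. If $\|f\|_\infty\le c_1$ with $c_1$ small, then
$$\mathbb Ee^X\le\mathbb Ee^{S/\bar Y}\le1+\mathbb Ee^{2S}+e^{2N\|f\|_\infty-cN}\le2+e^{CV_f}.$$
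The same holds for $-f$. So Jensen's inequality gives $|\mathbb EX|\le C(1+V_f)$, and hence $\ln\mathbb Ee^{\xi_f}\le C(1+V_f)$. This proves (ii) when $V_f\ge c_1^2/4$.

Otherwise, apply this bound to $\pm c_1f/\sqrt{V_f}$. It gives $\mathbb E\exp(c_1|\xi_f|/\sqrt{V_f})\le C$, and hence $\mathbb Ee^{\xi_f}\le1+\mathbb E\xi_f^2e^{|\xi_f|}\le1+CV_f$.

*(iii).* Let $f$ be supported on $o(N)$ individuals, and put $P=\sum_k Y_kf_k$. Then $(\mathbb EP)^2=o(N)V_f$ and $\mathbb E(P-\mathbb EP)^4\le CV_f^2$. Given the weights, $X$ has mean $P/\bar Y$ and variance
$$c_N\Big(\frac1{\bar Y}\sum_kY_kf_k^2-\frac{P^2}{N\bar Y^2}\Big).$$
Here $c_N=1$ in the Cannings model. In the Lenski model $c_N=(\beta N\bar Y-N)/(\beta N\bar Y-1)$, which is at most one and tends to $1-1/\beta$ in probability.

The bounds on $\bar Y$, together with $|P|/\bar Y\le N\sqrt{V_f}$, give $\mathbb E(P/\bar Y-P)^2=o(V_f)$. They also show that the conditional variance has mean $(\lim c_N+o(1))V_f$. Hence (iii) holds with $\rho^2=\lim c_N+\lim\operatorname{Var}Y_k$. This equals $\mathbb EY^2$ in the Cannings model and $2(1-1/\beta)$ in the Lenski model. ∎
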